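\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Choice over superlinear preferential attachment]{The sharp threshold for the power of choice over superlinear preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a growing tree in which each new vertex samples $d\ge2$ old vertices, with probability proportional to the power $\alpha>1$ of the degree, and joins one of smallest degree. We prove that there is a sharp transition at a critical exponent $\alpha_c(d)\in(1,\infty)$, answering a question of Malyshkin and Paquette. If $\alpha\le\alpha_c$, then with positive probability the maximum degree is $\log\log n/\log d+O(1)$. If $\alpha>\alpha_c$, then almost surely finitely many vertices share almost all the edges equally and all other degrees stay bounded. The transition is discontinuous, and $\alpha_c(d)=\log_3(d/\log 2)+o(1)$ as $d\to\infty$.
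\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much reinforcement the power of choice can overcome in a preferential attachment tree. In the classical model \cite{BA}, each new vertex joins an old vertex picked with probability proportional to degree, and the maximum degree after $n$ steps is of order $\sqrt n$ \cite{Mori}. If the probability is proportional to a power $\alpha>1$ of the degree \cite{KRL}, then a single vertex receives almost all the edges \cite{OS}. Choice pushes the other way. Following the balanced allocations of \cite{ABKU}, Malyshkin and Paquette \cite{MP15} let the new vertex draw $d\geq 2$ samples and keep the one of smallest degree. For $\alpha=1$ they proved that the maximum degree falls to $\log\log n/\log d+O(1)$.

We combine the two mechanisms. Fix an integer $d\ge2$ and a real $\alpha>1$, and let $P_1$ be a single edge. Given the tree $P_n$ with $n$ edges, draw $d$ independent vertices, each equal to $v$ with probability
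\[
\frac{(\deg v)^\alpha}{W_n},\qquad W_n=\sum_{u\in P_n}(\deg u)^\alpha .
\]
Select a sample of smallest degree, breaking ties uniformly, and attach a new leaf to it. This gives $P_{n+1}$. We write $\Delta_n$ for the maximum degree of $P_n$.

The model was proposed in the discussion section of \cite{MP15}. Simulations with $d=2$ showed a diffuse tree for small $\alpha$ and a dominant vertex for large $\alpha$, and the authors raised the possibility of a sharp transition. The model appears again as an open problem in \cite{Mal}.

The closest results concern linear or affine weights. Krapivsky and Redner \cite{KR} and Haslegrave and Jordan \cite{HJ} studied attachment to the sample of a prescribed rank, and \cite{HJ} gives an exact criterion separating doubly exponential tails from condensation. For choice by largest degree see \cite{MP14}, and for choice by location see \cite{HJY}. In all these models the total weight is deterministic. For the rank rules, the numbers of vertices of degree $1,2,\dots$ can therefore be determined one after another. When $\alpha>1$, the total weight is random and depends on the whole tail of the degree sequence, so this induction cannot start.

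Call a probability distribution $p$ on $\{1,2,\dots\}$ a \emph{stationary law} if $\sum_j j^\alpha p_j<\infty$ and
\begin{equation}\label{eq:stat}
\sum_{j}(j-k)_+\,p_j=\left(\frac{\sum_{j\ge k}j^\alpha p_j}{\sum_{j\geq 1} j^\alpha p_j}\right)^{d}\qquad\text{for all }k\ge1 .
\end{equation}
We say that the tree \emph{condenses on $M$ hubs} if there are $M$ fixed vertices, each of degree $(1+o(1))n/M$, and the degrees of all other vertices are bounded by a (random) constant for all time.

\begin{theorem}\label{thm:main}
Let $d\ge2$. The set of $\alpha>1$ for which a stationary law exists is an interval $(1,\alpha_c]$, where $1<\alpha_c=\alpha_c(d)<\infty$.
\begin{enumerate}
\item[(i)] If $1<\alpha\le\alpha_c$, there is a stationary law $p^\alpha$ with a doubly exponential tail such that, with positive probability, the empirical degree distribution converges to $p^\alpha$ and
\[
\Delta_n=\frac{\log\log n}{\log d}+O(1)\qquad\text{as }n\to\infty.
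\]
\item[(ii)] If $\alpha>\alpha_c$, then almost surely the tree condenses on some finite number of hubs.
\item[(iii)] For every $\alpha>1$ and every $M\ge1$, the tree condenses on $M$ hubs with positive probability.
\end{enumerate}
\end{theorem}

Thus condensation is certain if and only if $\alpha>\alpha_c$. Our second result says that about $3^\alpha\log2$ choices are needed to resist a large exponent $\alpha$.

\begin{theorem}\label{thm:asymp}
As $d\to\infty$, we have $\alpha_c(d)=\log_3(d/\log 2)+o(1)$.
\end{theorem}

We now outline the argument. Put
\[
S_k(n)=\sum_{v\in P_n}(\deg v-k)_+,\qquad R_k(n)=\frac{S_{k+1}(n)}{S_k(n)},
\]
with $0/0=0$. The key observation is that $W_n$ cancels from the \emph{sign} of the drift of $R_k$. This sign is nondecreasing in $\alpha$ and in every other ratio $R_j$. The speeds of the ratios are not monotone, so we do not obtain a monotone coupling, but we can compare the process with fixed sequences. There are four steps.
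\begin{enumerate}
\item The stationary equation for the ratios has a least supersolution $r$, which is identically $1$ exactly when $\alpha>\alpha_c$ (Lemmas~\ref{lem:min} and~\ref{lem:crit}).
\item Almost surely $\liminf_n R_k(n)\ge r_k$ for every $k$ (Lemma~\ref{lem:lower}).
\item If $\alpha\le\alpha_c$, then $r$ decays very fast, and with positive probability the process stays under a barrier that converges to $r$ (Lemmas~\ref{lem:tail} and~\ref{lem:diffuse}).
\item If all the ratios tend to $1$, then the tree condenses (Lemmas~\ref{lem:hubs}--\ref{lem:equal}).
\end{enumerate}
Least solutions, and the oscillation around a power-law solution that underlies Lemma~\ref{lem:tail}, are ideas from semilinear elliptic equations \cite{KC,JL}. We also use the layered induction of \cite{ABKU,MP15}, a count of large degrees in the spirit of \cite{OS}, and the approach of \cite{Pem} to unstable equilibria. The versions we need are proved below.

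\section{Discussion}

The transition differs in two ways from the picture given by the simulations in \cite{MP15}. First, the diffuse behavior is never certain when $\alpha>1$. On all of $(1,\alpha_c]$, both maximum degree of order $\log\log n$ and maximum degree of order $n$ have positive probability. Second, a single dominant vertex is only one of the possible condensed outcomes. Choice locks hubs of similar degree together, even when it cannot prevent them from forming.

The transition is discontinuous. The proportion of leaves $p^\alpha_1$ is nondecreasing in $\alpha$ and is still less than $1$ at $\alpha_c$. For $\alpha>\alpha_c$, the proportion of leaves tends to $1$ almost surely.

A rough numerical solution of \eqref{eq:stat}, which is not rigorous and is not used below, puts $\alpha_c(2)$ between $1.4$ and $1.5$. If this is right, the diffuse trees seen at $\alpha=1.5$ in \cite{MP15} are transient. Long transients are to be expected, since the ratios move on the time scale $\log n$.

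For $\alpha\le\alpha_c$ we do not prove that the outcomes in (i) and (iii) have total probability one, although we conjecture that they do. In particular, the question in \cite{Mal} of whether $\Delta_n$ can grow like a fractional power of $n$ is answered here, in the negative, only for $\alpha>\alpha_c$.

\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line, and $\F_n$ is the natural filtration. Put $w_k=k^\alpha$ and $\chi_k=w_{k+1}-2w_k+w_{k-1}$. For $k\ge2$ we have $\chi_k\asymp k^{\alpha-2}$, and so $\sum_k\chi_k=\infty$. For a sequence $S=(S_j)_{j\ge0}$ and $k\ge1$, define the linear form
\begin{equation}\label{eq:A}
A_k(S)=w_k(S_{k-1}-S_k)+(w_{k+1}-w_k)S_k+\sum_{j>k}\chi_jS_j .
\end{equation}
If $S_k=\sum_j(j-k)_+N_j$ with $N_j\ge0$, then $N_k=S_{k-1}-2S_k+S_{k+1}$ and $A_k(S)=\sum_{j\ge k}w_jN_j$. Hence
\[
T_k(n)=A_k(S(n))/W_n
\]
is the probability that one sample has degree at least $k$. We have $S_0(n)=2n$ and $S_1(n)=n-1$. For $k\ge1$, the increment $S_k(n+1)-S_k(n)$ is conditionally Bernoulli with mean $T_k(n)^d$.

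A given vertex of degree $k$ is selected with probability at most $dw_k/W_n$. Also
\begin{equation}\label{eq:basic}
n\le W_n\le(2n)^\alpha,\qquad T_k(n)\ge \frac{S_{k-1}(n)}{2n},
\end{equation}
where the last bound holds because sampling with weights $w_k$ stochastically dominates sampling with weights $k$. Every tree shape with $n$ edges occurs as $P_n$ with positive probability.

Given a starting time $n_0$, put $\bar S_k(n)=S_k(n_0)+\sum_{m=n_0}^{n-1}T_k(m)^d$, and let
\[
\G(n_0)=\{|S_k(n)-\bar S_k(n)|\le n^{2/3}\text{ for all }k\ge1,\ n\ge n_0\}.
\]
Only $k\le n$ matters at time $n$, so Azuma's inequality gives $\Pr(\G(n_0)^c\mid\F_{n_0})\le\sum_{n\ge n_0}2ne^{-n^{1/3}/2}$. In particular, almost surely $\G(n_0)$ holds for all large $n_0$.

\subsection*{Step 1: the stationary equation}
For $k\ge1$ and $x=(x_j)_{j\ge0}$ with entries in $[0,1]$ and $x_{k-1}>0$, define
\begin{align*}
a_k(x)&=\frac1{w_k}\Big(w_{k+1}(1-x_k)+(w_{k+2}-w_{k+1})x_k+\sum_{j\ge k+2}\chi_j\,x_k\cdots x_{j-1}\Big),\\
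b_k(x)&=\big(x_{k-1}^{-1}-2+x_k\big)_+,\qquad\qquad H_k(x)=\big(1+b_k(x)/a_k(x)\big)^{-d},
\end{align*}
with $H_k=1$ if $a_k=\infty$. If $x_j=S_{j+1}/S_j$, where $S$ comes from $N\ge0$ as above and $S_k>0$, then $a_k=A_{k+1}(S)/(w_kS_k)$ and $b_k=N_k/S_k$. Therefore
\begin{equation}\label{eq:H}
H_k(x)=\big(A_{k+1}(S)/A_k(S)\big)^d .
\end{equation}

The function $H_k$ is lower semicontinuous in $(\alpha,x)$ for coordinatewise convergence, and it is nondecreasing in $x_j$ for every $j\ne k$. It is also nondecreasing in $\alpha$. This follows from
\[
\frac{w_{k+2}-w_{k+1}}{w_k}=\alpha\int_{k+1}^{k+2}\Big(\frac yk\Big)^\alpha\frac{dy}y,\qquad
\frac{\chi_j}{w_k}=\alpha(\alpha-1)\int_{j-1}^{j+1}(1-|y-j|)\Big(\frac yk\Big)^\alpha\frac{dy}{y^2}.
\]
Call $x$ a \emph{supersolution} if $x_0=\frac12$ and, for all $k\ge1$, we have $0<x_k\le1$ and $H_k(x)\le x_k$. The \emph{trivial} supersolution has $x_k=1$ for all $k\ge1$. Let $r=r(\alpha)$ be the coordinatewise infimum of all supersolutions, and put $s_0=2$ and $s_{k+1}=r_ks_k$.

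\begin{lemma}\label{lem:min}
The sequence $r$ is a supersolution and is nondecreasing in $\alpha$. It is nontrivial if and only if a stationary law exists. In that case $r_k<1$ for all $k$, and $p^\alpha_k=s_{k-1}-2s_k+s_{k+1}>0$ defines a stationary law with $s_k=\sum_j(j-k)_+p^\alpha_j$.
\end{lemma}

\begin{proof}
Each $a_k$ is bounded below by a positive constant, and $b_k\le1/x_{k-1}$. By induction on $k$, the $k$th coordinates of all supersolutions are bounded away from $0$. So $r_k>0$.

Fix $k$ and take supersolutions $x^{(i)}$ with $x^{(i)}_k\to r_k$. If we replace $r_k$ by $x_k^{(i)}$ in $r$, the value of $H_k$ is at most $H_k(x^{(i)})\le x^{(i)}_k$. Lower semicontinuity gives $H_k(r)\le r_k$. Monotonicity in $\alpha$ holds because a supersolution remains one when $\alpha$ decreases.

Let $p$ be a stationary law and $\tilde s_k=\sum_j(j-k)_+p_j$. By \eqref{eq:stat}, $\tilde s_1=1$, and hence $\tilde s_0=2$. For $k\ge2$, \eqref{eq:stat} shows that $\tilde s_k=0$ would force $\tilde s_{k-1}=0$, so all $\tilde s_k$ are positive. By \eqref{eq:H}, the ratios $\tilde s_{k+1}/\tilde s_k$ form a supersolution. It is nontrivial because $\tilde s_k\to0$.

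Conversely, suppose $r$ is nontrivial. Then some $a_k(r)$ is finite, so $\sum_j\chi_js_j<\infty$ and $s_j\to0$. Now each $H_k$ is continuous in the $k$th coordinate at $r$. If $H_k(r)<r_k$, lowering $r_k$ slightly would give a smaller supersolution. Thus $H_k(r)=r_k$ for all $k$.

If $r_k=1$, then $b_k(r)=0$, which forces $r_{k-1}=1$ and eventually $r_0=1$. Hence $r_k<1$ and $p^\alpha_k=s_kb_k(r)>0$. As $s$ is convex and tends to $0$, we have $s_k=\sum_j(j-k)_+p^\alpha_j$ and $\sum_jp_j^\alpha=s_0-s_1=1$. Multiplying the identities \eqref{eq:H} gives $s_k=(A_k(s)/A_1(s))^d$, which is \eqref{eq:stat}.
\end{proof}

\begin{lemma}\label{lem:crit}
The set of $\alpha>1$ for which $r(\alpha)$ is nontrivial is an interval $(1,\alpha_c]$ with $1<\alpha_c<\infty$.
\end{lemma}

\begin{proof}
The set is closed downwards by Lemma~\ref{lem:min}. To see that it is nonempty, take $x_k=\theta=0.55$ for all $k\ge1$. Then
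\[
a_k(x)=(1-\theta)^2\sum_{i\ge0}\Big(\frac{k+1+i}k\Big)^\alpha\theta^i,
\]
which decreases in $k$, while $b_1=\theta$ and $b_k=(1-\theta)^2/\theta>0.368$ for $k\ge2$. As $\alpha\downarrow1$ we have $a_1\to1.45$ and $a_2\to0.95$. So for $\alpha$ near $1$, every $H_k(x)$ is at most $0.73^2<\theta$.

Now suppose $r$ is nontrivial. Write $W=A_1(s)$ and $q_k=s_{k-1}-s_k=\sum_{j\ge k}p_j^\alpha$. Equation \eqref{eq:stat} and H\"older's inequality give, respectively,
\begin{equation}\label{eq:apriori}
q_{k+1}\le \frac{dw_kq_k}{W},\qquad Wq_k^{\alpha-1}\ge s_{k-1}^\alpha .
\end{equation}
Thus $q_2\le d/W$ and $Wq_2^{\alpha-1}\ge1$, so
\begin{equation}\label{eq:Wbound}
W^{\alpha-2}\le d^{\alpha-1}.
\end{equation}
Since $W\ge2^\alpha$ by Jensen's inequality, the set is bounded. Let $\alpha_c$ be its supremum.

Fix $\alpha_0\in(1,\alpha_c)$ and $K$ with $(K-1)(\alpha_0-1)\ge2$. Uniformly in $\alpha\in[\alpha_0,\alpha_c)$, \eqref{eq:apriori} gives $q_j\le CW^{1-j}$ for $j\le K$. If $W$ is large, then $s_{K-1}=1-q_2-\dots-q_{K-1}\ge\frac12$, and \eqref{eq:apriori} gives $2^{-\alpha}\le C/W$. So $W$ is bounded on $[\alpha_0,\alpha_c)$.

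We have $p^\alpha_1=s_2=r_1$, so \eqref{eq:stat} with $k=2$ reads $r_1=(1-r_1/W)^d$. Hence $r_1\le W/(W+1)$ stays away from $1$. By lower semicontinuity, the increasing limit of $r(\alpha)$ as $\alpha\uparrow\alpha_c$ is a supersolution at $\alpha_c$, and it is nontrivial.
\end{proof}

\subsection*{Step 2: the lower bound}

\begin{lemma}\label{lem:lower}
Let $\alpha>1$.
\begin{enumerate}
\item[(a)] Almost surely, $\liminf_nR_k(n)\ge r_k$ for all $k$.
\item[(b)] For all $\eta>0$ and $K$ there is $\tau>0$ with the following property. If $n_0\ge1/\tau$, if $R_k(n_0)\ge r_k-\tau$ for $k\le1/\tau$, and if $\G(n_0)$ holds, then $R_k(n)\ge r_k-\eta$ for all $k\le K$ and $n\ge n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x$ has $x_0=\frac12$, $x_1,\dots,x_{k-1}>0$ and $H_k(x)>x_k$. Truncating the series in $a_k$ and using monotonicity, we find $J\ge k$ such that the following holds for every small $\theta>0$. If $|x'_k-x_k|\le2\theta$ and $x_j'\ge x_j-\theta$ for all $j\le J$ with $j\ne k$, then $H_k(x')\ge x_k+2\theta$.

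Put $Y(n)=\bar S_{k+1}(n)/\bar S_k(n)$. Suppose $\G(n_0)$ holds, $n\geq n_0$ is large, and
\begin{equation}\label{eq:others}
R_j(n)\ge x_j-\theta\qquad(j\le J,\ j\ne k).
\end{equation}
Then $S_k(n)\ge cn$, and $T_k(n)\ge c$ by \eqref{eq:basic}. Moreover $Y(n)=R_k(n)+O(n^{-1/3})$. By \eqref{eq:H},
\[
Y(n+1)-Y(n)=\frac{T_k(n)^d}{\bar S_k(n+1)}\big(H_k(R(n))-Y(n)\big).
\]
So the steps of $Y$ are $O(1/n)$, and they are at least $c/n$ while $Y$ is in the band $[x_k-\theta,x_k+\theta]$. As long as \eqref{eq:others} holds, $Y$ must leave the band through the top, and it can re-enter only by $O(1/n)$.

For (a), put $x_k=\liminf_nR_k(n)$, and assume inductively that $x_1,\dots,x_{k-1}>0$. If $H_k(x)>x_k$, then \eqref{eq:others} holds for all large $n$ and $Y$ visits the band infinitely often. Hence $\liminf Y\ge x_k+\theta$, a contradiction. So $x_k\ge H_k(x)>0$. Thus $x$ is a supersolution, and $x\ge r$.

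If (b) fails, there are trajectories $R^{(i)}$ with starting times $n_0^{(i)}$ that satisfy the hypotheses with $\tau_i\to0$ and violate the conclusion. Put
\[
x_k=\min\Big(r_k,\ \liminf_{i\to\infty}\ \inf_{n\ge n_0^{(i)}}R^{(i)}_k(n)\Big),
\]
and again assume $x_1,\dots,x_{k-1}>0$. If $x_k=r_k$, then $H_k(x)\le H_k(r)\le x_k$. If $x_k<r_k$ and $H_k(x)>x_k$, choose $\theta<(r_k-x_k)/2$. For large $i$, \eqref{eq:others} holds at all times $n\geq n_0^{(i)}$, and $Y$ starts above the band. So $R_k^{(i)}$ stays above $x_k+\theta/2$, which contradicts the definition of $x_k$. Thus $x$ is a supersolution, so $x=r$. This contradicts the choice of the trajectories.
\end{proof}

\subsection*{Step 3: the diffuse phase}
The continuum approximation of \eqref{eq:stat} has a power-law solution. We first show that the least solution does not have such a tail, even at $\alpha_c$.

\begin{lemma}\label{lem:tail}
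If $\alpha\le\alpha_c$, then $r_k\to0$ and $s_k\le C\exp(-cd^k)$.
\end{lemma}

\begin{proof}
Put $W=A_1(s)$, $\gamma=\frac{\alpha-1}{d-1}$ and $\beta=d\gamma=\gamma+\alpha-1$. By \eqref{eq:A}, $Ws_k^{1/d}=A_k(s)\ge k^{\alpha-1}s_k$. Hence $s_k\le Ck^{-\beta}$, and
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty} k(1-r_k)\ge\beta .
\end{equation}
We improve this by building a supersolution in the tail. For small $\kappa,\eps>0$, let
\[
h(t)=\beta+\eps\varphi(t),\quad\varphi(t)=1-(1+\kappa)e^{-t/2},\quad \rho_k=1-\frac{h(\log(k/K))}{k}\quad(k\ge K).
\]
Write $t=\log(k/K)$. Taylor expansion and Riemann sums give, as $K\to\infty$ and uniformly in $k>K$,
\begin{gather*}
k^2b_k(\rho)=h^2+h-h'+o(1),\qquad ka_k(\rho)=h+\alpha+J+o(1),\\
k(\rho_k^{-1/d}-1)=h/d+o(1).
\end{gather*}
Here the functions are evaluated at $t$, and
\[
J(t)=\alpha(\alpha-1)\int_0^\infty\exp\Big((\alpha-1)y-\int_t^{t+y}h\Big)\,dy .
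\]
The sums and integrals converge uniformly because $\inf h>\alpha-1$ for small $\eps$.

The inequality $H_k(\rho)\le\rho_k$ is equivalent to $b_k\ge a_k(\rho_k^{-1/d}-1)$. It therefore holds for all $k>K$, with $K$ large, provided that
\[
E(t)=h^2+h-h'-h(h+\alpha+J)/d
\]
has a positive infimum over $t\geq0$. At $\eps=0$ we have $J=\alpha(d-1)$ and $E=0$. Expanding in $\eps$, uniformly in $t$, we get
\begin{align*}
\frac{E(t)}\eps&=(\alpha-1)\Big(\varphi(t)+\alpha\int_0^\infty e^{-\gamma y}\varphi(t+y)\,dy\Big)-\varphi'(t)+O(\eps)\\
&=(\alpha-1)\Big(1+\frac\alpha\gamma\Big)-(1+\kappa)e^{-t/2}\Big[(\alpha-1)\Big(1+\frac\alpha{\gamma+1/2}\Big)+\frac12\Big]+O(\eps).
\end{align*}
The main term is smallest at $t=0$. At $t=\kappa=0$ it equals $\frac12\big(\frac{\alpha(d-1)}{\gamma+1/2}-1\big)$, which is positive because $\gamma\le\alpha-1$. We may therefore fix $\kappa$, and then $\eps$, so that $\inf E>0$.

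Since $h(0)<\beta$, \eqref{eq:limsup} provides an arbitrarily large $K$ with $r_K\le\rho_K$. By monotonicity, the sequence equal to $r_k$ for $k\le K$ and to $\min(r_k,\rho_k)$ for $k>K$ is a supersolution. So $r_k\le\rho_k$ for $k>K$. Since $h(\infty)>\beta$, there is $\beta'>\beta$ with $r_k\le1-\beta'/k$ for all large $k$.

It follows that $s_k\le Ck^{-\beta'}$, that $\sum_{j>k}\chi_js_j\le Ck^{\alpha-1}s_k$, and that $s_k\le Ck(s_{k-1}-s_k)$. Now \eqref{eq:A} gives
\begin{equation}\label{eq:tailrec}
s_k^{1/d}\le Ck^\alpha(s_{k-1}-s_k),\quad\text{that is,}\quad \frac1{r_{k-1}}-1\ge ck^{-\alpha}s_k^{-(d-1)/d}.
\end{equation}
The last expression is at least $ck^{-1+(\beta'-\beta)(d-1)/d}$, so $s_k$ decays faster than any power. Using \eqref{eq:tailrec} again, we get $r_k\to0$. Finally, iterating $s_k\le(Ck^\alpha s_{k-1})^d$ from $k_0$ gives
\[
\log s_k\le d^{k-k_0}(\log s_{k_0}+C\log k_0),
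\]
and the bracket is negative for large $k_0$.
\end{proof}

\begin{lemma}\label{lem:diffuse}
If $\alpha\le\alpha_c$, then with positive probability $S_k(n)/n\to s_k$ for all $k$ and $\Delta_n\le\log_d\log n+O(1)$.
\end{lemma}

\begin{proof}
\emph{A linear system.} Put $t_k=r_k^{1/d}=A_{k+1}(s)/A_k(s)$. For a finitely supported sequence $S$, put $u_k=S_{k+1}-r_kS_k$. Consider the linear form
\[
A_{k+1}(S)-t_kA_k(S)=(1-t_k)A_{k+1}(S)-t_kw_k(S_{k-1}-2S_k+S_{k+1}),
\]
and substitute
\[
S_{k-1}=\frac{S_k-u_{k-1}}{r_{k-1}},\qquad S_j=\frac{s_j}{s_k}S_k+\sum_{i=k}^{j-1}\frac{s_j}{s_{i+1}}u_i\quad(j>k).
\]
The coefficient of $S_k$ is zero, because the form vanishes at $s$. So the form equals $(Lu)_k=\sum_{i\ge k-1}L_{ki}u_i$, where
\[
L_{k,k-1}=\frac{t_kw_k}{r_{k-1}},\qquad L_{ki}=(1-t_k)\sum_{j>i}\chi_j\frac{s_j}{s_{i+1}}\quad(i>k).
\]
The off-diagonal entries are nonnegative. By Lemma~\ref{lem:tail}, $\sup r_k<1$, so $A_{k+1}(s)\le Ck^\alpha s_k$ and $t_k\le Cr_{k-1}$. Hence $L_{k,k-1}$ and $L_{kk}$ are $O(k^\alpha)$, and $L_{ki}=O(i^{\alpha-2})$ for $i>k$.

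For the process, write $u_k(n)=S_{k+1}(n)-r_kS_k(n)$ and $\bar u_k(n)=\bar S_{k+1}(n)-r_k\bar S_k(n)$. Note that $u_0(n)=-1$. Factoring $T_{k+1}^d-(t_kT_k)^d$ gives the exact identity
\begin{equation}\label{eq:linear}
\bar u_k(n+1)-\bar u_k(n)=\frac{g_k(n)}n\,(Lu(n))_k\qquad(k\ge1),
\end{equation}
where
\[
g_k(n)=\frac n{W_n}\sum_{i=0}^{d-1}T_{k+1}(n)^i\,(t_kT_k(n))^{d-1-i}\in[0,\,d\,T_k(n)].
\]
If $S(n)/n$ is replaced by $s$, this speed becomes $g_k=d\,s_{k+1}^{(d-1)/d}/A_1(s)$.

\emph{The barrier.} Consider the Banach space of sequences $(y_k)_{k\ge1}$ with norm $\sup_k k^\alpha|y_k|$, and set $y_0=0$. The bounds on $L$ give $\sup_k|(Ly)_k|\le C\|y\|$. Since $k^\alpha g_k\to0$, the operator $y\mapsto(g_k(Ly)_k)_{k\geq1}$ is compact, and so its spectrum is countable. Choose $\delta\in(0,\frac13)$ with $1-\delta$ outside the spectrum, and solve
\begin{equation}\label{eq:y}
g_k(Ly)_k=(1-\delta)y_k-k^{-\alpha}\qquad(k\ge1).
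\end{equation}
There is $K_0$ such that $y_k>0$ for $k>K_0$. The other entries may have either sign, and this is what lets us include the case $\alpha=\alpha_c$.

Let $k_n$ be the least $k$ with $s_k\le1/n$. Then $k_n\to\infty$, and $k_n\le\log_d\log n+O(1)$ by Lemma~\ref{lem:tail}. Put $\theta_0=\delta/2$ and $\theta_{i+1}=\min(\frac32\theta_i,\frac9{10})$, and let $\ell$ be the first index with $\theta_\ell=\frac9{10}$. We will show that, with positive probability, for all $n\ge n_0$,
\begin{equation}\label{eq:barrier}
\Delta_n\le k_n+\ell+1\quad\text{and}\quad\bar u_k(n)\le y_kn^{1-\delta}\ \text{ for all }k\ge1 .
\end{equation}

\emph{The starting tree.} Let $\tau>0$ be a constant, to be chosen below independently of $n_0$. Put $\tilde s_0=2$ and $\tilde s_k=(s_k-\zeta(k-1))_+$ for $k\ge1$, where $\zeta>0$ is small. This sequence is convex and finitely supported, and $\tilde s_k/s_k$ is strictly decreasing in $k\geq 1$ until it reaches $0$. We take $\zeta$ so small that $\tilde s_k>0$ for $k\le K_0+3$ and $\tilde s_{k+1}/\tilde s_k>r_k-\tau/2$ for $k\le1/\tau$.

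For large $n_0$ there is a tree with $n_0$ edges, bounded maximum degree, and $S_k(n_0)=\tilde s_kn_0+O(1)$. Indeed, round down the prescribed numbers $N_k$ of vertices of degree $k\ge3$, put $N_1=2+\sum_{k\geq3}(k-2)N_k$, and give the remaining vertices degree $2$. Their number is $p_2^\alpha n_0+O(1)>0$. The degrees sum to $2n_0$, so they are those of a tree.

We condition on $P_{n_0}$ being such a tree. Then $u_k(n_0)\le-cn_0$ for $1\le k\le K_0$, $u_k(n_0)\le C$ for finitely many further $k$, and $u_k(n_0)=0$ for the rest. So \eqref{eq:barrier} holds at time $n_0$, as does the condition on $R(n_0)$ in Lemma~\ref{lem:lower}(b).

We work on the intersection of $\G(n_0)$ with two further events:
\begin{enumerate}
\item[(E1)] $S_k(n)\le2\bar S_k(n)+\log^2n$ for all $k\geq1$ and $n\ge n_0$;
\item[(E2)] at each time $n\ge n_0$ with $T_{k_n+\ell+1}(n)^d\le n^{-3/2}$, the selected vertex has degree at most $k_n+\ell$.
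\end{enumerate}
For each $k$, the process $\exp(S_k(n)-2\bar S_k(n))$ is a supermartingale starting at most at $1$. So (E1) fails with probability at most $\sum_{n\ge n_0}ne^{-\log^2n}$. Event (E2) fails with probability at most $\sum_{n\ge n_0}n^{-3/2}$. The intersection therefore has positive probability for large $n_0$. On it we prove \eqref{eq:barrier} by induction.

\emph{The maximum degree.} Assume \eqref{eq:barrier} up to time $n$. For $n_0\le m\le n$ we then have $\Delta_m\le\log m$ and $u_k(m)\le Cm^{1-\delta}$. Since $\sup r_k<1$, this gives
\begin{equation}\label{eq:upper}
S_k(m)\le s_km+Cm^{1-\delta}\qquad\text{for all }k,
\end{equation}
with $C$ independent of $\tau$ and $n_0$. In particular $S_{k_n}(m)\le m^{1-\theta_0}$.

We have $T_{k+1}(m)\le(\log m)^\alpha S_k(m)/m$, and $S_k(n_0)=0$ for $k\ge k_n$. So if $S_{k_n+i}(m)\le m^{1-\theta_i}$ for all $m\in[n_0,n]$, then (E1) gives, for the same $m$,
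\[
S_{k_n+i+1}(m)\le2(\log m)^{2\alpha}\sum_{l<m}l^{-2\theta_i}+\log^2m\le m^{1-\theta_{i+1}} .
\]
After $\ell$ steps we obtain $T_{k_n+\ell+1}(n)^d\le(\log n)^{2\alpha}n^{-9/5}\le n^{-3/2}$. By (E2), the bound on $\Delta$ holds at time $n+1$.

\emph{The speeds.} We claim that if $\tau$ is small and $n_0$ is large, then
\begin{equation}\label{eq:speeds}
|g_k(n)-g_k|\,|(Ly)_k|\le\tfrac12k^{-\alpha}\qquad(1\le k\le\log n).
\end{equation}
By \eqref{eq:upper},
\[
g_k(n)\le d\sum_{j\ge k-1}(j+1)^\alpha s_j+Cn^{-\delta}(\log n)^{\alpha+1}.
\]
This proves \eqref{eq:speeds} for $K_1<k\le\log n$, where $K_1$ is a constant independent of $\tau$.

For $k\le K_1$, it suffices that $\sum_j(j+1)^\alpha|S_j(n)/n-s_j|$ be smaller than a fixed constant. The positive deviations contribute $O(n^{-\delta}(\log n)^{\alpha+1})$, by \eqref{eq:upper}. The negative deviations contribute as little as we like if $R_j(n)\ge r_j-\eta$ for $j\le K$, with $K$ large and $\eta$ small. We take $\tau$ from Lemma~\ref{lem:lower}(b) for these $K$ and $\eta$, which proves the claim.

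\emph{No crossing.} Suppose $\bar u_k(n+1)>y_k(n+1)^{1-\delta}$ for some $k$. Then $k\le\log n$, since otherwise $\bar u_k(n+1)=0<y_k$. The steps of $\bar u_k$ are bounded, so $u_k(n)=y_kn^{1-\delta}+O(n^{2/3})$. For the other coordinates, $u_j(n)\le y_jn^{1-\delta}+2n^{2/3}$ if $j\le\log n$, and $u_j(n)=0\le y_jn^{1-\delta}$ if $j>\log n$.

The off-diagonal entries of $L$ are nonnegative, so \eqref{eq:linear}, \eqref{eq:y} and \eqref{eq:speeds} give
\begin{align*}
\bar u_k(n+1)-\bar u_k(n)&\le g_k(n)(Ly)_k\,n^{-\delta}+O(n^{-1/3}\log^\alpha n)\\
&\le\big((1-\delta)y_k-\tfrac12k^{-\alpha}\big)n^{-\delta}+O(n^{-1/3}\log^\alpha n)\\
&<y_k\big((n+1)^{1-\delta}-n^{1-\delta}\big).
\end{align*}
The last line uses $\delta<\frac13$ and $k\le\log n$. This contradicts \eqref{eq:barrier} at time $n$, and the induction is complete.

The convergence $S_k(n)/n\to s_k$ now follows from \eqref{eq:upper} and Lemma~\ref{lem:lower}(a).
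\end{proof}

\subsection*{Step 4: condensation}
We first record a bound on the growth of one vertex. Fix $c_0,\eps>0$ and $K\geq2$, and consider a vertex that is a leaf at time $m$. The conditional probability that it reaches degree $K$, with $W_l\ge c_0l^{1+\eps}$ at all steps $l\geq m$ until then, is at most
\begin{equation}\label{eq:young}
\sum_{m\le l_1<\dots<l_{K-1}}\ \prod_{i=1}^{K-1}\frac{dw_i}{c_0l_i^{1+\eps}}\le Cm^{-\eps(K-1)} .
\end{equation}
Let $\mathcal C$ be the event that $S_k(n)/n\to1$ for all $k\ge1$. Let $V$ be the set of vertices whose degree tends to infinity.

\begin{lemma}\label{lem:hubs}
Almost surely on $\mathcal C$, the set $V$ is finite, the degrees outside $V$ are uniformly bounded, $\sum_{v\in V}\deg_nv=n+o(n)$, and $\liminf_n\deg_nv/n>0$ for each $v\in V$.
\end{lemma}

\begin{proof}
Let $Q_j=S_{j-1}-S_j$ be the number of vertices of degree at least $j$. Fix $K$ with $(K-1)(\alpha-1)\ge2$, and put
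\[
\epsilon_n=\max_{2\le j\le K}(Q_j(n)/n)^{1/(j-1)}.
\]
On $\mathcal C$ we have $\epsilon_n\to0$. H\"older's inequality gives $W_nQ_K(n)^{\alpha-1}\ge S_{K-1}(n)^\alpha$, so $n/W_n\le C\epsilon_n^2$ for large $n$.

For $1\le j<K$, the probability that $Q_{j+1}$ increases at time $n$ is at most $dw_jQ_j(n)/W_n\le C\epsilon_n^{j+1}$. So for large $m$, on $\G(m)$,
\begin{equation}\label{eq:boot}
Q_{j+1}(n)\le Q_{j+1}(m)+C\sum_{l=m}^{n-1}\epsilon_l^{j+1}+2n^{2/3}\qquad(n\ge m).
\end{equation}
Choose $\eta$ small, and then $m$ so large that $\epsilon_m\le\eta/2$. Put $e_n=\eta(m/n)^{1/(4K)}$. If $\epsilon_l\le e_l$ for $m\le l<n$, the three terms in \eqref{eq:boot} are at most $\frac12ne_n^j$, $2C\eta\, ne_n^j$ and $\frac14ne_n^j$. By induction, $\epsilon_n\le e_n$ for all $n\ge m$.

Thus $W_n\ge n^{1+1/(4K)}$ eventually. By \eqref{eq:young} and the Borel--Cantelli lemma, only finitely many vertices ever reach degree $8K+1$. Hence $V$ is finite and the other degrees are uniformly bounded. For large fixed $k$ we have $\sum_{v\in V}\deg_nv=S_k(n)+O(1)=n+o(n)$. In particular $\liminf W_n/n^\alpha>0$.

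For the last claim, fix a vertex $v$ and constants $c_0,n_1$. Let $\mathcal E$ be the event that $v\in V$ and $W_l\ge c_0l^\alpha$ for all $l\ge n_1$. For $n\ge n_1$, let $X$ be the sum of $(\deg_lv)^{-\alpha}$ over the times $l\ge n$ at which $v$ is selected and $W_l\ge c_0l^\alpha$. Then $\E[X\mid\F_n]\le Cn^{1-\alpha}$. On $\mathcal E$,
\[
X=\sum_{j\ge\deg_nv}j^{-\alpha}\ge c(\deg_nv)^{1-\alpha}.
\]
Markov's inequality gives $\Pr(\mathcal E\mid\F_n)\le C(\deg_nv/n)^{\alpha-1}$. By L\'evy's zero--one law, the left side tends to $1$ almost surely on $\mathcal E$. A countable union over $v,c_0,n_1$ finishes the proof.
\end{proof}

For two vertices $u,v$, put $D_n=|\deg_nu-\deg_nv|$. Let $\G_{uv}(n_0)$ be the event that the martingale part of $D_n-D_{n_0}$ is at most $n^{2/3}$ in absolute value for all $n\ge n_0$. As with $\G(n_0)$, Azuma's inequality bounds the failure probabilities by a summable sequence.

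\begin{lemma}\label{lem:sticky}
For each $c_0>0$ there is $\theta>0$ such that the following holds on $\G_{uv}(n_0)$ for large $n_0$. Suppose both degrees are at least $c_0n$ for $n_0\le n<\sigma$, where $\sigma\le\infty$.
\begin{enumerate}
\item[(a)] If $D_{n_0}=0$, then $D_n\le3n^{2/3}$ for $n_0\le n\le\sigma$.
\item[(b)] If $\sigma=\infty$ and $D_{n_0}\le\theta n_0/2$, then $D_n\le3n^{2/3}$ eventually.
\end{enumerate}
\end{lemma}

\begin{proof}
A given vertex of degree $k$ is selected with probability $\psi_kw_k/W_n$, where $\psi_k\le d$ is the average of $d\,t^{d-1}$ over $t\in[T_{k+1},T_k]$. Suppose $u$ and $v$ have degrees $k<l$. Then $T_k-T_{k+1}\ge w_k/W_n\ge c_1:=(c_0/2)^\alpha$, and
\[
\psi_k\ge d\,T_{k+1}^{d-1}+(T_k-T_{k+1})^{d-1}\ge\psi_l+c_1^{d-1}.
\]
The selection probability of $u$ therefore exceeds that of $v$ by at least $c_1^d-C(l-k)/n$. So for small $\theta$, the drift of $D_n$ is at most $-\theta$ whenever $0<D_n\le\theta n$.

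After a zero of $D$, induction from the most recent zero gives $D_n\le1+2n^{2/3}\le\theta n$. This proves (a). In (b), induction gives $D_n\le D_{n_0}-\theta(n-n_0)+n^{2/3}\le\theta n$ until the first zero. So a zero occurs, and the same bound applies from then on.
\end{proof}

\begin{lemma}\label{lem:equal}
Almost surely on $\mathcal C$, the tree condenses on $|V|$ hubs.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:hubs} and~\ref{lem:sticky}, each pair in $V$ eventually satisfies either $D_n\le3n^{2/3}$ or $D_n>cn$. So $V$ splits into classes of asymptotically equal degree, and the order of the classes is eventually fixed. We must show that there is only one class.

Fix disjoint nonempty finite sets of vertices $V_1,V_2$, a constant $c_0>0$ and a large $n_0$. Call a time $n$ \emph{good} if the following three conditions hold:
\begin{itemize}
\item all degrees in $V_1$ exceed those in $V_2$, which exceed all remaining degrees;
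\item all degrees in $V_1\cup V_2$ are at least $c_0n$;
\item within each of $V_1$ and $V_2$, the degrees differ by at most $3n^{2/3}$.
\end{itemize}
By countability, it suffices to show that the event $\mathcal E$ that all $n\ge n_0$ are good is null.

Let $Z_i$ be the total degree of $V_i$, and put $z_n=Z_1/(Z_1+Z_2)$. At a good time, $z_n$ lies in a fixed compact subset of $(0,1)$. By Taylor's formula, the weight of $V_i$ is $|V_i|^{1-\alpha}Z_i^\alpha(1+O(n^{-2/3}))$. The selected vertex lies in $V_1\cup V_2$ with probability at least $c$. Given this, it lies in $V_1$ with probability $f(z_n)+O(n^{-2/3})$, where
\[
f=\phi^d,\qquad\phi(z)=\frac{z^\alpha}{z^\alpha+(|V_1|/|V_2|)^{\alpha-1}(1-z)^\alpha}.
\]
Since $\alpha>1$, we have $f(z)<z$ near $0$ and $f(z)>z$ near $1$. At any interior fixed point, $f'=\alpha d(1-\phi)/(1-\phi^d)\ge\alpha>1$. So there is exactly one interior fixed point $z_*$, and $(f(z)-z)/(z-z_*)$ is positive and continuous on $(0,1)$.

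At good times we therefore have
\[
z_{n+1}-z_*=\Big(1+\frac{\lambda_n}n\Big)(z_n-z_*)+\frac{\xi_{n+1}}n+O(n^{-5/3}).
\]
Here $\lambda_n\in[c,C]$ is $\F_n$-measurable, and the $\xi_{n+1}$ are bounded martingale differences with conditional variance at least $c$. From the first time that is not good, we define $z_n$ by this recursion, with constant $\lambda_n$, independent random signs $\xi_{n+1}$ and no error term.

Fix $m\ge n_0$ and put $\Pi_n=\prod_{l=m}^{n-1}(1+\lambda_l/l)$, which tends to infinity. Then
\[
\lim_{n\to\infty}\frac{z_n-z_*}{\Pi_n}=X+O(m^{-2/3}),\qquad X=z_m-z_*+\sum_{l\ge m}\frac{\xi_{l+1}}{l\,\Pi_{l+1}} .
\]
On $\mathcal E$ the limit is $0$, so $|X|\le Cm^{-2/3}$ there. On the other hand, $\Pi_{l+1}\geq1$ is $\F_l$-measurable and is at most $C$ for $l\le2m$. Together with Azuma's inequality this gives
\[
\E[X^2\mid\F_m]\ge(z_m-z_*)^2+\frac cm,\qquad\E[X^4\mid\F_m]\le C\Big((z_m-z_*)^2+\frac1m\Big)^2 .
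\]
By the Paley--Zygmund inequality, $|X|\ge cm^{-1/2}$ with conditional probability at least $c$. Thus $\Pr(\mathcal E\mid\F_m)\le1-c$ for all large $m$. L\'evy's zero--one law gives $\Pr(\mathcal E)=0$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemmas~\ref{lem:min} and~\ref{lem:crit}.

(i) By Lemmas~\ref{lem:tail} and~\ref{lem:diffuse}, only the lower bound on $\Delta_n$ remains. We show that it holds almost surely. Put $\mu_1=\frac12$ and $\mu_{j+1}=\frac14(\mu_j/4)^d$, so that $\mu_j\ge\exp(-Cd^j)$. Let $k=\lfloor\log_d\log n\rfloor-C'$, with the integer $C'$ so large that $\mu_k\ge n^{-1/4}$. For $j\le k$, put $m_j=2^j\lfloor2^{-k}n\rfloor=n^{1-o(1)}$.

We have $S_1(m_1)\ge\mu_1m_1$. If $S_j(m_j)\ge\mu_jm_j$, then \eqref{eq:basic} gives $T_{j+1}\ge\mu_j/4$ throughout $[m_j,m_{j+1}]$. So on $\G(n_0)$, for large $n$,
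\[
S_{j+1}(m_{j+1})\ge m_j(\mu_j/4)^d-2m_{j+1}^{2/3}\ge\mu_{j+1}m_{j+1}.
\]
Hence $S_k(n)>0$, which means $\Delta_n>k$.

(ii) Here $r$ is trivial. By Lemma~\ref{lem:lower}(a), the event $\mathcal C$ has probability one, and Lemma~\ref{lem:equal} applies.

(iii) Take a large $n_0\equiv1\pmod M$. Condition on $P_{n_0}$ consisting of leaves together with a set $V_0$ of $M$ vertices, each of degree $(n_0+M-1)/M$. Fix $K$ with $(K-1)(\alpha-1)\ge2$. Let $\sigma$ be the first time $n$ at which one of the following happens:
\begin{itemize}
\item a vertex outside $V_0$ has degree $K$;
\item the total degree of $V_0$ is less than $n/2$;
\item two degrees in $V_0$ differ by more than $3n^{2/3}$.
\end{itemize}
Before $\sigma$, each degree in $V_0$ is at least $n/(3M)$, so $W_n\ge cn^\alpha$. By \eqref{eq:young}, the first alternative ends this period with probability $O(1/n_0)$.

Before $\sigma$, the selected vertex is outside $V_0$ with probability $O(n^{1-\alpha})$. By Azuma's inequality, with probability tending to $1$ as $n_0\to\infty$, the number of such steps up to any time $n\le\sigma$ is at most $n^{2/3}+C\sum_{l<n}l^{1-\alpha}=o(n)$. This rules out the second alternative. Lemma~\ref{lem:sticky}(a) rules out the third, again with probability tending to $1$.

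So with positive probability $\sigma=\infty$ and $V_0$ has total degree $n+o(n)$. On this event the tree condenses on $M$ hubs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Fix $\eps\in(0,\frac12)$ and define $\alpha^\pm$ by $(1-3^{-\alpha^\pm})^d=\frac12\pm\eps$. Then $3^{\alpha^\pm}\sim d/|\log(\frac12\pm\eps)|$. It suffices to show that $\alpha^-\le\alpha_c<\alpha^+$ for large $d$.

Suppose $r$ is nontrivial at $\alpha=\alpha^+$, and put $W=A_1(s)$. For $\alpha\ge4$, Bernoulli's inequality gives $j^\alpha\ge3^\alpha(j-2)$ and $j^\alpha\ge4^\alpha(j-3)$ for all integers $j\geq1$. Hence $W\ge3^\alpha s_2$ and $W\ge4^\alpha s_3$. The first bound yields
\[
s_2=(1-s_2/W)^d\ge\tfrac12+\eps.
\]
Since $p^\alpha_2=1-2s_2+s_3\ge0$, we get $s_3\ge2\eps$. So $W\ge2\eps\,4^\alpha\ge cd^{\log_34}$. This contradicts \eqref{eq:Wbound}, which gives $W\le d^{1+o(1)}$.

At $\alpha=\alpha^-$, take $x_0=\frac12$, $x_1=\frac12-\frac\eps2$, and $x_k=2^{-\alpha}$ for $k\ge2$. Then $b_1(x)=x_1$. Using $\chi_j\le(j+1)^\alpha$, we have $a_1(x)=3^\alpha x_1+O(2^\alpha)$. Hence $H_1(x)\to\frac12-\eps<x_1$ as $d\to\infty$. For $k\ge2$ and large $d$, we have $b_k(x)\ge2\eps$ and
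\[
a_k(x)\le\sum_{i\ge0}\Big(\frac{k+1+i}{k\,2^i}\Big)^\alpha\le2\Big(\frac32\Big)^\alpha .
\]
Since $d\asymp3^\alpha$, this gives $H_k(x)\le(1+\eps(2/3)^\alpha)^{-d}\le\exp(-c2^\alpha)\le x_k$. So $x$ is a nontrivial supersolution, and $\alpha^-\le\alpha_c$.
\end{proof}

\end{document}
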